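\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem*}{Main Theorem}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RZ}{\mathbb{R}\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\row}{row}

\begin{document}
\title[The cohomology ring formula for real toric spaces]{A short proof of the cohomology ring formula for real toric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi and Park described the cohomology ring of a real toric space, with coefficients in which $2$ is a unit, in terms of induced subcomplexes and their joins. We give a short, self-contained proof of their theorem which uses no approximation of the diagonal. By symmetry, the cup product of two homogeneous classes is unchanged when the coordinates they share are set equal to $1$. What is left is a cross product, and this is the join product.
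\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Small covers and smooth compact real toric varieties are among the basic objects of toric topology. Their mod $2$ cohomology rings, found by Davis and Januszkiewicz \cite{DJ} and by Jurkiewicz \cite{Jur}, resemble the cohomology rings of their complex counterparts. Away from the prime $2$ the answer looks quite different, and it is best stated for the following wider class of spaces.

Let $K$ be a simplicial complex on $[m]=\{1,\dotsc,m\}$; ghost vertices are allowed. Its \emph{real moment-angle complex} is
\[
  \RZ_K=\bigl\{x\in[-1,1]^m \bigm| \{i : |x_i|<1\}\in K\bigr\}.
\]
We regard vectors of $\Z_2^m$ as subsets of $[m]$, so that addition is symmetric difference. An element $g\in\Z_2^m$ acts on $\RZ_K$ by changing the signs of the coordinates $x_i$ with $i\in g$. Any $(n\times m)$-matrix $\Lambda$ over $\Z_2$ then defines a \emph{real toric space}
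\[
  M=M^\R(K,\Lambda)=\RZ_K/\ker\Lambda .
\]
The action of $\ker\Lambda$ is not required to be free. We write $\row\Lambda$ for the row space of $\Lambda$, and $K_\omega=\{\sigma\in K\mid\sigma\subseteq\omega\}$ for the subcomplex induced on $\omega\subseteq[m]$. All coefficients lie in a commutative ring $R$ in which $2$ is a unit, and $\widetilde H^{-1}(\{\varnothing\})=R$.

Suciu and Trevisan expressed the rational Betti numbers of a small cover through the complexes $K_\omega$ with $\omega\in\row\Lambda$; see \cite{Suciu}. Choi and Park extended this formula in \cite{CP1}, and then determined the ring structure in \cite{CP2}. Their theorem involves two products, which we now recall.

The first comes from the differential graded algebra $\cR^K$ with generators $t_i$ of degree $0$ and $u_i=dt_i$ of degree $1$, for $i\in[m]$, and relations
\begin{equation}\label{eq:relations}
\begin{gathered}
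  t_it_i=1,\qquad u_it_i=u_i,\qquad t_iu_i=-u_i,\qquad u_iu_i=0,\\
  t_it_j=t_jt_i,\qquad u_it_j=t_ju_i,\qquad u_iu_j=-u_ju_i\qquad(i\ne j),\\
  u_\sigma=0\qquad(\sigma\notin K).
\end{gathered}
\end{equation}
Here $u_\sigma$ and $t_\sigma$ are the products over $i\in\sigma$ in increasing order. The monomials $u_\sigma t_{\omega\setminus\sigma}$ with $\omega\subseteq[m]$ and $\sigma\in K_\omega$ form a basis. We call $\omega$ the \emph{weight} of such a monomial. The monomials of weight $\omega$ span a subcomplex $\cR^K_\omega$, and we put $\cR^K|_{\row\Lambda}=\bigoplus_{\omega\in\row\Lambda}\cR^K_\omega$.

The second is the \emph{join product}. Form $K_\omega\star K_\eta$ on disjoint copies of $\omega$ and $\eta$. Let $\iota\colon K_{\omega+\eta}\to K_\omega\star K_\eta$ be the simplicial map sending the vertices in $\omega\setminus\eta$ to the first factor and those in $\eta\setminus\omega$ to the second. Orient $\sigma\star\tau$ by listing $\sigma$ before $\tau$. On augmented cochains, the map $\sigma^*\otimes\tau^*\mapsto\iota^*(\sigma\star\tau)^*$ induces
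\begin{equation}\label{eq:join}
  \widetilde H^{k-1}(K_\omega)\otimes\widetilde H^{\ell-1}(K_\eta)\longrightarrow\widetilde H^{k+\ell-1}(K_{\omega+\eta}).
\end{equation}

\begin{maintheorem*}[Choi and Park \cite{CP2}]
The direct summand $H(\cR^K|_{\row\Lambda},d)$ of $H(\cR^K,d)$ is a subalgebra, and there are isomorphisms of $(\Z\oplus\row\Lambda)$-graded $R$-algebras
\[
  H^*(M)\cong H(\cR^K|_{\row\Lambda},d)\cong\bigoplus_{\omega\in\row\Lambda}\widetilde H^{*-1}(K_\omega),
\]
where the last term carries the join product \eqref{eq:join}.
\end{maintheorem*}

The middle term is the one defined in \cite[Section~3]{CP2}. The complex $\cR^K|_{\row\Lambda}$ itself need not be closed under multiplication; see Example~\ref{ex:circle}.

The proof in \cite{CP2} rests on Cai's theorem \cite{Cai} that $\cR^K$ computes the cup product of $\RZ_K$, which comes from Whitney's cochain formula for products of complexes. The grading is then obtained from a case analysis of monomials together with an auxiliary quotient of $\RZ_K$. Franz \cite{Franz1} gave a shorter proof of Cai's theorem, using the Eilenberg--Zilber map as a map of coalgebras and a Mayer--Vietoris induction. For free actions he also built a model of $M$ over arbitrary coefficients from Borel constructions \cite{Franz2}. Each of these arguments needs a cochain-level formula for the cup product, that is, an approximation of the diagonal.

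The purpose of this paper is to show that the Main Theorem needs no such formula. Classes $\alpha$ and $\beta$ of weights $\omega$ and $\eta$ are eigenvectors for $\Z_2^m$, so $\alpha\smile\beta$ has weight $\omega+\eta$. It is therefore unchanged when all coordinates outside $\omega+\eta$ are set equal to $1$. After this substitution $\alpha$ and $\beta$ depend on disjoint sets of coordinates, and their cup product is just a cross product. This replaces both Cai's theorem and the case analysis. The product of $\cR^K$ is then handled by subtracting one explicit coboundary. The only outside facts we use are the naturality of cellular cohomology and the cellular description of the cross product.

Several ingredients are borrowed. The additive decomposition goes back to Hochster and appears in cellular form in \cite{Cai}. The basis which diagonalizes the action, and the use of the transfer, are from \cite{CP2}; the resulting decomposition into sign representations is also recorded in \cite[Section~2.1]{Choi}. Computing products on disjoint sets of coordinates by joins is the idea of Baskakov \cite{Bas}; compare the partial diagonals of \cite{BBCG} and the discussion in \cite[Section~4]{Franz1}. What we add is the reduction of every product to that disjoint case, and the direct argument for $\cR^K$.

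Section~\ref{sec:rz} treats $\RZ_K$, and its main step is Theorem~\ref{thm:cup}. In Section~\ref{sec:toric} we pass to the quotient and prove the Main Theorem. Section~\ref{sec:examples} contains two small examples.

\section{Products in a real moment-angle complex}\label{sec:rz}

Write $X=\RZ_K$. It is the union of those faces of the cube $[-1,1]^m$ whose set of free coordinates belongs to $K$. We orient each face by the increasing order of its free coordinates, and use the convention $da=a\circ\partial$ for cellular cochains.

Since $2$ is a unit, the cellular cochains of $[-1,1]$ have the basis $1,t,u$, where $t(\pm1)=\pm1$ and $u=dt$ takes the value $2$ on the edge. The cochain complex of the cube is the $m$-th tensor power of this complex. For $\sigma\subseteq\omega$, let $u_\sigma t_{\omega\setminus\sigma}$ denote the tensor with $u$ in the places $\sigma$, with $t$ in the places $\omega\setminus\sigma$, and with $1$ elsewhere. On a face with free coordinates $\sigma$ and fixed coordinates $x_i=\pm1$, it takes the value
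\begin{equation}\label{eq:value}
  2^{|\sigma|}\prod_{i\in\omega\setminus\sigma}x_i ,
\end{equation}
and it vanishes on all other faces. Restriction to $X$ deletes exactly the basis elements with $\sigma\notin K$. Hence $C^*(X)=\cR^K$ \emph{as cochain complexes}, both differentials being given by
\[
  d(u_\sigma t_{\omega\setminus\sigma})=\sum_{i\in\omega\setminus\sigma}u_iu_\sigma\, t_{\omega\setminus(\sigma\cup\{i\})}.
\]
This is also the formula for the simplicial coboundary. So $u_\sigma t_{\omega\setminus\sigma}\mapsto\sigma^*$ identifies $\cR^K_\omega$ with the augmented cochain complex $\widetilde C^{*-1}(K_\omega)$, and
\begin{equation}\label{eq:additive}
  H^*(X)=\bigoplus_{\omega\subseteq[m]}H_\omega,\qquad H_\omega:=H(\cR^K_\omega,d)\cong\widetilde H^{*-1}(K_\omega).
\end{equation}

We use two kinds of cellular self-maps of $X$. Both act on each coordinate separately, so their effect on cochains can be read off on the interval.
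\begin{enumerate}
\item[(a)] The reflection of the interval fixes $1$ and negates $t$ and $u$. Hence $g\in\Z_2^m$ acts on $\cR^K_\omega$ as the scalar $\chi_\omega(g):=(-1)^{|g\cap\omega|}$.
\item[(b)] For $I\subseteq[m]$, let $p_I\colon X\to X$ set all coordinates outside $I$ equal to $1$. Then $p_I^*$ is the substitution $t_i=1$, $u_i=0$ for $i\notin I$. In particular, on $\cR^K_\omega$ we have $p_I^*=p_{I\cap\omega}^*$, and $p_\omega^*$ is the identity.
\end{enumerate}

\begin{lemma}\label{lem:eigen}
Let $N$ be a subgroup of $\Z_2^m$ and let $\omega\subseteq[m]$. The classes $\gamma\in H^*(X)$ with $g^*\gamma=\chi_\omega(g)\gamma$ for all $g\in N$ form the submodule $\bigoplus_{\theta\in\omega+N^\perp}H_\theta$, where $N^\perp$ refers to the standard pairing on $\Z_2^m$.
\end{lemma}

\begin{proof}
By (a), the operator $g^*-\chi_\omega(g)$ acts on $H_\theta$ as $0$ if $|g\cap(\theta+\omega)|$ is even, and as the unit $\pm2$ otherwise.
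\end{proof}

Next we write the join product in terms of monomials. For $\sigma\in K_\omega$ and $\tau\in K_\eta$, put
\begin{equation}\label{eq:diamond}
  u_\sigma t_{\omega\setminus\sigma}\diamond u_\tau t_{\eta\setminus\tau}=
  \begin{cases}
    u_\sigma u_\tau\, t_{(\omega+\eta)\setminus(\sigma\cup\tau)} & \text{if $\sigma\cup\tau$ is disjoint from $\omega\cap\eta$,}\\
    0 & \text{otherwise,}
  \end{cases}
\end{equation}
and extend bilinearly. In the first case $u_\sigma u_\tau=\varepsilon\,u_{\sigma\cup\tau}$, where $\varepsilon$ is the sign of the permutation which sorts the list $(\sigma,\tau)$; this is zero if $\sigma\cup\tau\notin K$. Thus \eqref{eq:diamond} corresponds exactly to $\iota^*(\sigma\star\tau)^*$, and $\diamond$ induces the join product \eqref{eq:join}.

\begin{theorem}\label{thm:cup}
If $a\in\cR^K_\omega$ and $b\in\cR^K_\eta$ are cocycles, then $[a]\smile[b]=[a\diamond b]$.
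\end{theorem}

\begin{proof}
Put $\gamma=[a]\smile[b]$, $I=\omega\setminus\eta$, $J=\eta\setminus\omega$ and $\theta=\omega+\eta=I\sqcup J$. Every $g\in\Z_2^m$ preserves cup products, so
\[
  g^*\gamma=\chi_\omega(g)\chi_\eta(g)\gamma=\chi_\theta(g)\gamma .
\]
Lemma~\ref{lem:eigen} with $N=\Z_2^m$ gives $\gamma\in H_\theta$. Therefore, by (b),
\[
  \gamma=p_\theta^*\gamma=p_\theta^*[a]\smile p_\theta^*[b]=p_I^*[a]\smile p_J^*[b]=\Phi^*([a]\times[b]),
\]
where $\Phi=(p_I,p_J)\colon X\to X\times X$. The cross product $[a]\times[b]$ is represented by the cellular cochain $(a\times b)(F\times F')=a(F)\,b(F')$; see \cite[Section~3.B]{Hatcher}.

As $I$ and $J$ are disjoint, $\Phi$ uses no coordinate twice. It therefore maps faces onto faces, and so it is already cellular. It remains to see that $\Phi^*(a\times b)=a\diamond b$, which we check for monomials $a=u_\sigma t_{\omega\setminus\sigma}$ and $b=u_\tau t_{\eta\setminus\tau}$. Let $F$ be a face of $X$ with free coordinates $\rho$ and fixed coordinates $x_i$. If $\rho\not\subseteq\theta$, then $\Phi_*F=0$. Otherwise $\Phi_*F=\varepsilon\,p_I(F)\times p_J(F)$, where $\varepsilon$ is the sign which sorts $(\rho\cap I,\rho\cap J)$. By \eqref{eq:value}, the value $(a\times b)(\Phi_*F)$ is
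\[
  \varepsilon\,2^{|\rho|}\prod_{i\in\theta\setminus\rho}x_i
\]
if $\sigma\subseteq I$, $\tau\subseteq J$ and $\rho=\sigma\cup\tau$, and it is zero otherwise. This is the value of \eqref{eq:diamond} on $F$.
\end{proof}

The multiplication of $\cR^K$ induces the same product on cohomology. The reason is the familiar fact that a cocycle can be pushed off the star of a vertex.

\begin{proposition}\label{prop:algebra}
If $a\in\cR^K_\omega$ and $b\in\cR^K_\eta$ are cocycles, then $[ab]=[a\diamond b]$.
\end{proposition}

\begin{proof}
By \eqref{eq:relations}, $ab-a\diamond b$ is a combination of monomials each containing some $u_i$ with $i\in\omega\cap\eta$. The weight of $a\diamond b$ is disjoint from $\omega\cap\eta$. So it suffices to show, for each $i\in\omega\cap\eta$, that the component of $[ab]$ in $H_\theta$ vanishes whenever $i\in\theta$.

Write $a=t_ia_0+u_ia_1$, where $a_0$ and $a_1$ do not involve the index $i$. Then
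\[
  a-d(t_ia_1)=t_ia',\qquad\text{where } a'=a_0-da_1
\]
does not involve $i$ either. Likewise $b$ is cohomologous to $t_ib'$ with $b'$ not involving $i$. Hence $[ab]=[t_ia'\,t_ib']=[a'b']$, and the index $i$ does not occur in $a'b'$.
\end{proof}

\begin{remark}
Together, Theorem~\ref{thm:cup} and Proposition~\ref{prop:algebra} give the ring isomorphism $H^*(\RZ_K)\cong H(\cR^K,d)$. So Cai's theorem, for coefficients in which $2$ is a unit, is here a consequence rather than an ingredient. Its integral form is not recovered by this method.
\end{remark}

\section{Cohomology ring of the quotient}\label{sec:toric}

Put $N=\ker\Lambda$, and let $\pi\colon X\to M$ be the quotient map. The next lemma is the classical transfer isomorphism \cite[Chapter~III]{Bredon}. We include the argument because $N$ need not act freely and $R$ need not be a field.

\begin{lemma}\label{lem:transfer}
The ring homomorphism $\pi^*$ maps $H^*(M)$ isomorphically onto the ring of invariants $H^*(X)^N$.
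\end{lemma}

\begin{proof}
Cut $[-1,1]$ at $0$, orient both halves away from $0$, and subdivide $X$ by the product cells. The group $N$ permutes these oriented cells, and an element which preserves a cell fixes it pointwise. Thus $M$ is a CW complex with one cell for each orbit of cells, and $\pi^*$ identifies its cochains with the $N$-invariant cochains of the subdivision. Since $|N|$ is a power of $2$, we may average over $N$. Hence taking invariants is exact, and it commutes with cohomology.
\end{proof}

\begin{proof}[Proof of Main Theorem]
We have $N^\perp=\row\Lambda$. By Lemma~\ref{lem:transfer}, Lemma~\ref{lem:eigen} with $\omega=\varnothing$, and \eqref{eq:additive},
\[
  H^*(M)\cong\bigoplus_{\omega\in\row\Lambda}H_\omega=H(\cR^K|_{\row\Lambda},d)\cong\bigoplus_{\omega\in\row\Lambda}\widetilde H^{*-1}(K_\omega),
\]
and the first map preserves cup products. By Theorem~\ref{thm:cup} and Proposition~\ref{prop:algebra}, the cup product, the product induced from $\cR^K$ and the join product all agree on $H_\omega\otimes H_\eta$, and they take values in $H_{\omega+\eta}$. As $\row\Lambda$ is closed under addition, the middle term is a subalgebra of $H(\cR^K,d)$, graded by degree and weight. Both maps are then isomorphisms of $(\Z\oplus\row\Lambda)$-graded $R$-algebras.
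\end{proof}

\section{Examples}\label{sec:examples}

The first example has a nonzero product between overlapping weights.

\begin{example}
Let $K$ consist of the cycle with edges $12,23,34,14$ and an isolated vertex $5$, and let
\[
  \Lambda=\begin{pmatrix}1&0&1&0&1\\0&1&0&1&1\end{pmatrix},\qquad
  \row\Lambda=\{\varnothing,\,135,\,245,\,1234\}.
\]
The complexes $K_{135}$ and $K_{245}$ have three points each and $K_{1234}$ is a circle, so the Betti numbers of $M$ are $1,4,1$. Take the cocycles $a=u_1t_3t_5$ and $b=u_2t_4t_5$. Setting the shared coordinate $x_5$ equal to $1$ turns them into $u_1t_3$ and $u_2t_4$. Hence $[a]\smile[b]=[u_1u_2t_3t_4]$, which generates $H^2(M)\cong\widetilde H^1(K_{1234})$.
\end{example}

The second example explains the form in which we stated the middle term of the Main Theorem.

\begin{example}\label{ex:circle}
Let $K$ be two points and $\Lambda=(1\ \ 1)$, so that $M$ is a circle. The complex $\cR^K|_{\row\Lambda}$ has the basis $1,\ t_1t_2,\ u_1t_2,\ u_2t_1$, and its first cohomology has rank $1$, as it should. However, $(u_1t_2)(t_1t_2)=u_1$ lies outside this complex. The subalgebra it generates has the two further basis elements $u_1$ and $u_2$, and the first cohomology of that subalgebra has rank $3$. So the wording of the introduction of \cite{CP2}, which calls $\cR^K|_{\row\Lambda}$ a subalgebra, has to be read through the direct sum defined in Section~3 there, with the product taken in $H(\cR^K,d)$.
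\end{example}

\end{document}
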